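\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\POmega}{\operatorname{P\Omega}}
\newcommand{\wt}{\widetilde}
\def\zent#1{{\bf Z}(#1)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\irrp#1#2{\Irr_{#1'}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjB}{Conjecture B}
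\newtheorem*{conjC}{Conjecture C}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{corG}{Corollary G}

\begin{document}

\title[Principal blocks and commuting Sylow subgroups]{Height zero characters in principal blocks and commuting Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group has a nilpotent Hall $\{p,q\}$-subgroup if and only if the height zero characters in its principal $p$-block and in its principal $q$-block all have degree prime to $pq$. We prove this conjecture of Navarro, Rizo and Schaeffer Fry, and with it their conjecture that the height zero characters of a principal block of positive defect determine the prime.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $B_p(G)$ be the principal $p$-block of $G$, and let $\irrp p{B_p(G)}$ be its set of irreducible characters of degree prime to $p$. Navarro, Rizo and Schaeffer Fry made three conjectures in \cite{NRS1} comparing these sets for two primes. This paper concerns the second and the third, whose lettering we keep.

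\begin{conjB}
Suppose that the primes $p$ and $q$ both divide $|G|$. Then the sets $\irrp p{B_p(G)}$ and $\irrp q{B_q(G)}$ coincide only when $p=q$.
\end{conjB}

\begin{conjC}
For a finite group $G$ and primes $p\ne q$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item All characters in $\irrp p{B_p(G)}\cup\irrp q{B_q(G)}$ have degree prime to $pq$.
\item $[P,Q]=1$ for some $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$.
\end{enumerate}
\end{conjC}

That (ii) implies (i) is due to Malle and Navarro \cite{MN}. They conjectured that (ii) follows from a stronger hypothesis than (i), namely that \emph{all} characters in $B_p(G)$ have $q'$-degree and \emph{all} characters in $B_q(G)$ have $p'$-degree. This was proved by Liu, Wang, Willems and Zhang \cite{LWWZ}, and again by Moret\'o and Schaeffer Fry \cite{MS}. Conjecture C itself was proved in \cite{NRS2} for simple groups and symmetric groups, and for $p$-solvable groups subject to the inductive Alperin--McKay condition. No reduction to almost simple groups was available there. We settle the conjecture in general.

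\begin{thmF}
Conjecture C is true for every finite group and every pair of primes.
\end{thmF}

Together with \cite[Theorem D]{NRS2}, which derives Conjecture B from Conjecture C, this gives the following.

\begin{corG}
Conjecture B is true for every finite group.
\end{corG}

The proof uses the Classification of Finite Simple Groups and the equivariant form of the McKay theorem of Cabanes and Sp\"ath \cite{CS}. It does not use the Alperin--McKay conjecture.

There are two difficulties. First, a character of a normal subgroup lies under a character of $p'$-degree only if a Sylow $p$-subgroup fixes it. We therefore need a version of \cite[Theorem E]{NRS2} that takes automorphisms into account. This is Theorem \ref{simple}. Second, (i) only says that certain inertia groups contain a Sylow $p$-subgroup and a Sylow $q$-subgroup, and these need not commute even when the ambient group satisfies (ii). An example of this behavior is $\alt_5<\PSL_2(31)$, with the primes $3$ and $5$. We use character degrees to exclude such inertia groups (Proposition \ref{subgroups}), and deduce an orbit theorem (Theorem \ref{orbit}) which handles abelian and non-abelian minimal normal subgroups alike.

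\section{Preliminaries}

Throughout, $p\neq q$ are primes and $\pi=\{p,q\}$. We write $\cN$ for the class of finite groups with a nilpotent Hall $\pi$-subgroup, so that (ii) says $G\in\cN$. We shall often meet the condition
\begin{equation}\tag{$*$}
\irrp pG\subseteq\irrp qG ,
\end{equation}
studied by Navarro and Wolf \cite{NW} under separability hypotheses. It passes to quotients. Congruences between character values are taken modulo a fixed maximal ideal, containing $p$, of the ring of algebraic integers. The \emph{automizer} of $X\le G$ is $\norm GX/\cent GX$.

\begin{lem}\label{hall}
\begin{enumerate}[\rm (a)]
\item If $G\in\cN$, then every $\pi$-subgroup of $G$ lies in a nilpotent Hall $\pi$-subgroup. Normal subgroups and quotients of $G$ lie in $\cN$.
\item If all $\pi$-subgroups of $G$ are nilpotent (or abelian), the same holds in every section of $G$.
\item If all composition factors of $G$ lie in $\cN$, then $G$ has a Hall $\pi$-subgroup.
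\end{enumerate}
\end{lem}

\begin{proof}
The first part of (a) is Wielandt's theorem, and the second is clear. For (b), if $X/N$ is a $\pi$-group, then so is a minimal supplement to $N$ in $X$. Part (c) follows by induction from the conjugacy of the Hall $\pi$-subgroups of a minimal normal subgroup, the Frattini argument and the Schur--Zassenhaus theorem.
\end{proof}

The following results are known.

\begin{lem}\label{blocks}
Let $P\in\Syl_p(G)$ and $N\trianglelefteq G$.
\begin{enumerate}[\rm (a)]
\item A character $\chi\in\irrp pG$ lies in $B_p(G)$ if and only if $\chi(x)\equiv\chi(1)$ for all $p$-regular $x\in\cent GP$. This holds if $\cent GP\le P$, and also if $p=2$ and $\chi$ is real.
\item If $U\le G$, $\psi\in\Irr(B_p(U))$ and $\psi^G$ is irreducible, then $\psi^G$ lies in $B_p(G)$.
\item If $\theta\in\irrp pN$ extends to $NP$, then $\theta$ lies under some $\chi\in\irrp pG$. If $\theta$ lies in $B_p(N)$, then $\chi$ can be chosen in $B_p(G)$.
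\item If $P\le N$ and $G=N\cent GP$, then restriction is a bijection from $\Irr(B_p(G))$ to $\Irr(B_p(N))$.
\item If $G$ is non-abelian simple, $p$ is odd and $P\ne1$, then every $p$-element of $\Aut(G)$ centralizing $P$ is inner.
\item If $P$ is abelian, then $\Irr(B_p(G))=\irrp p{B_p(G)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because blocks are determined by the central characters on $p$-regular classes, and the principal block is the only real $2$-block of maximal defect. For (b), see \cite[Corollary 6.2 and Theorem 6.7]{N98}. The first part of (c) follows by inducing an extension, and the second is \cite[Lemma 4.3]{Mu}. Parts (d), (e) and (f) are in \cite{Al,Da}, \cite{Gr} and \cite{KeM}, respectively.
\end{proof}

If $N$ is perfect or a $p'$-group, every $P$-invariant $\theta\in\irrp pN$ extends to $NP$ by \cite[Corollary 8.16]{Is}. Recall also that in (c) the number $|G:G_\theta|\theta(1)$ divides $\chi(1)$. The next lemma is essentially \cite[Lemma 2.2]{NRS2}.

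\begin{lem}\label{wreath}
Let $N=S_1\times\dots\times S_n$ be a non-abelian minimal normal subgroup of $G$, with $S=S_1$ simple, and let $P\in\Syl_p(G)$. Let $A\le\Aut(S)$ be the group induced by $\norm GS$, and suppose that $\alpha\in\irrp pS$ is fixed by some $R\in\Syl_p(A)$. Then the $S_i$ can be identified with $S$ so that $G$ acts on $N$ through $A\wr\sym_n$ and $P$ acts through $R\wr\sym_n$. The character $\alpha\times\dots\times\alpha$ then lies under some $\chi\in\irrp pG$, which can be chosen in $B_p(G)$ if $\alpha$ lies in $B_p(S)$.
\end{lem}

\begin{proof}
Take the usual map $G\to A\wr\sym_n$, and conjugate the image of $P$ into $R\wr\sym_n$ by Sylow's theorem. Then apply Lemma \ref{blocks}(c).
\end{proof}

We call $\alpha\in\Irr(S)$ \emph{$p$-stable} if its $\Aut(S)$-orbit has length prime to $p$. If $\alpha\in\irrp pS$ is $p$-stable, then Lemma \ref{wreath} applies to some $\Aut(S)$-conjugate of $\alpha$.

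By \cite[Theorem B]{CS}, for every finite group $X$ and $P\in\Syl_p(X)$ there is an $\Aut(X)_P$-equivariant bijection $\irrp pX\to\irrp p{\norm XP}$ under which corresponding characters give centrally isomorphic character triples. We call it the \emph{McKay bijection}.

\begin{lem}\label{coprime}
Let $N=S_1\times\dots\times S_n$ be a non-abelian minimal normal subgroup of $G$ of order prime to $q$. Let $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$. Assume that $Q$ normalizes $P$ and each $S_i$, and that $[P,Q]\le N$. If $q\nmid|G:G_\theta|$ for every $P$-invariant $\theta\in\irrp pN$, then $Q$ centralizes $\norm{NP}P$.
\end{lem}

\begin{proof}
Since $q\nmid|S_i|$, a Sylow $q$-subgroup of $\Out(S_i)$ is trivial or consists of field automorphisms, and it is central in $\Out(S_i)$. (See \cite[Theorem 2.5.12]{GLS}, noting that $q>m$ if $S_i=\PSL_m^\epsilon(r)$.) All Sylow $q$-subgroups of $G$ normalize $S_i$, so they all have the same image in $\Out(S_i)$. Hence $Q$ fixes every $P$-invariant $\theta\in\irrp pN$.

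The members of $\irrp p{NP}$ are the extensions of these $\theta$. Since $Q$ centralizes the $p$-group $NP/N$, it fixes all of them, by Glauberman's lemma and Gallagher's theorem. Let $X=\norm{NP}P$. By the McKay bijection, $Q$ fixes every irreducible character of the $q'$-group $X/P'$. So it fixes every class, and hence centralizes $X/P'$. By coprime action, it centralizes $P$ and then $X$.
\end{proof}

\begin{lem}\label{solvable}
Let $Y=\bO^{q'}(Y)$ be a solvable group, no prime divisor of whose order is congruent to $1$ modulo $q$. Let $V$ be a finite $Y$-module of prime characteristic different from $q$. If every $v\in V$ is fixed by a Sylow $q$-subgroup of $Y$, then $Y$ acts trivially on $V$.
\end{lem}

\begin{proof}
Otherwise $Y$ acts non-trivially on a composition factor of $V$, so we may assume that $V$ is faithful and irreducible and that $Y\ne1$. As $\bO_q(Y)$ fixes every vector, $\bO_q(Y)=1$. In particular $q$ is odd, since for $q=2$ the hypothesis makes $Y$ a $2$-group.

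By results of Gluck and Wolf \cite[Theorems 9.3 and 10.4]{MW}, there are now three possibilities: $q=3$ and $Y$ has the affine semilinear group of order $8\cdot7\cdot3$ as a quotient; $q=3$ and $|V|=9$; or $Y$ is a subgroup of $\Gamma\mathrm L_1(|V|)$. The first two are excluded by hypothesis. In the third, $Y$ has a cyclic normal subgroup $C$ with cyclic quotient. Here $C$ is a $q'$-group and $Y/C$ is a $q$-group. The hypothesis gives $q\nmid|\Aut(C)|$, so $Y$ has a normal Sylow $q$-subgroup, a contradiction.
\end{proof}

\section{Conjecture C and Simple Groups}

The main result of this section strengthens \cite[Theorem E]{NRS2}. The term \emph{toral} and the numbers $d_p,d_q$ are defined in Section \ref{lie}.

\begin{thm}\label{simple}
Let $S$ be a non-abelian simple group of order divisible by $pq$.

If $S\notin\cN$, then, possibly after interchanging $p$ and $q$, some $p$-stable character in $\irrp p{B_p(S)}$ has degree divisible by $q$.

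If $S$ has a nilpotent Hall $\pi$-subgroup $P\times Q$, then $P\times Q$ is abelian of odd order, and one of the following holds.
\begin{enumerate}[\rm (a)]
\item $S=J_1$, or $S$ is a toral group of Lie type. Here
$$Q=\langle\,\bO_q(\cent Sx)\mid x\in P \text{ of order } p\,\rangle,$$
so that $Q\trianglelefteq\cent SP$. Moreover $\irrp pS=\irrp qS$, and if $q=3$ then the automizer of $Q$ has order at most $8$.
\item $S=J_4$, or $S=\POmega^-_{4e}(r)$ with $e\ge3$ odd and $\{d_p,d_q\}=\{e,2e\}$. Here $P$ and $Q$ are cyclic, and some $p$-stable character in $\irrp pS$ has degree divisible by $q$.
\end{enumerate}
\end{thm}

We treat $\alt_5$, $\alt_6$ and $\alt_8$ as groups of Lie type, and the Tits group as sporadic.

\subsection{Alternating and Sporadic Groups}

\begin{proof}[Proof of Theorem \ref{simple} for these groups]
By \cite[Section 3]{MN}, we have $S\in\cN$ only for $J_1$ with $\pi=\{3,5\}$ and for $J_4$ with $\pi=\{5,7\}$. In $J_1$, the relevant centralizers are $C_3\times D_{10}$ and $C_5\times\sym_3$, and $120$ is the only degree divisible by $3$ or $5$. This gives (a). The group $J_4$ has no outer automorphisms, and has characters of degrees $3^2\cdot5\cdot23\cdot31\cdot37$ and $2^2\cdot3\cdot7\cdot23\cdot31\cdot37\cdot43$ (see \cite{Atlas}). This gives (b).

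Let $S\notin\cN$. The character provided by \cite[Theorem E]{NRS2} is as required, unless $|\Out(S)|=2$ and $\pi=\{2,\ell\}$ for some odd prime $\ell$. Assume this. If $S$ has abelian Sylow $\ell$-subgroups and $(S,\ell)\neq(M_{22},7)$, then $B_\ell(S)$ has a character of even degree by \cite[Theorem B]{GMV}. It is $\ell$-stable and has $\ell'$-degree. If $S=\alt_n$ with $n\ge9$, the characters constructed in the proof of \cite[Proposition 4.3]{NRS2} extend to $\sym_n$, and so are as required.

For each remaining pair $(S,\ell)$, the table gives the degree of an $\Aut(S)$-invariant irreducible character, taken from \cite{Atlas}.
$$\begin{array}{ccr|ccr}
S&\ell&\text{degree}&S&\ell&\text{degree}\\ \hline
M_{12}&3&45& He&3,7&17493\\
M_{22}&7&21& Suz&3&15795\\
J_2&3&63& O'N&7&58653\\
J_3&3&1215& Fi_{22}&3&429\\
HS&5&175& HN&3,5&9405\\
McL&3&231& Fi_{24}'&3,7&57477\\
McL&5&9625& {}^2F_4(2)'&3&351
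\end{array}$$
These degrees are odd and divisible by $\ell$. The Sylow $2$-subgroups of these groups are self-centralizing \cite{KoM}, so the characters lie in $B_2(S)$.
\end{proof}

\begin{lem}\label{sym}
Let $q<p$ and $q\le w$, with $(w,q)\neq(2,2),(3,3)$. Then $\sym_w$ has an irreducible character whose degree is divisible by exactly one of $p$ and $q$.
\end{lem}

\begin{proof}
For $p>w$, use the It\^o--Michler theorem. For $p\le w\le4$, take a character of degree $2$. Otherwise $\sym_w\notin\cN$, and \cite[Propositions 4.2 and 4.3]{NRS2} apply.
\end{proof}

\subsection{Groups of Lie Type}\label{lie}

As in \cite{MN,GMV,NRS2,MS}, we use semisimple and unipotent characters. Write $S=G/\zent G$ with $G=\bG^F$, where $\bG$ is simple and simply connected in characteristic $r_0$, and $S$ is defined over $\FF_r$. Let $G^*$ be the dual group and $\wt S$ the group of inner-diagonal automorphisms of $S$. If $U\in\Syl_{r_0}(S)$, then $\cent{\Aut(S)}U\le U$ (see \cite[Section 3.1]{GLS}). By \cite[Theorems 2.4 and 2.5]{M08}, unipotent characters of $\wt S$ extend to their stabilizers in $\Aut(S)$. Their orbits have length at most $3$, and length $3$ occurs only in type $D_4$.

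Suppose that $S$ is not a Suzuki or Ree group. For an odd prime $\ell\ne r_0$ dividing $|S|$, let $d=d_\ell$ be the order of $r$ modulo $\ell$. Let $\bT_d$ be a Sylow $d$-torus of $\bG$, and put $L_d=\cent G{\bT_d}$ and $W_d=\norm G{\bT_d}/L_d$. We use the following facts. For (L1) and (L2), see \cite{BMM}, \cite[Section 3.5]{GM} and \cite[Chapter 25]{MT}.

\begin{enumerate}[(L1)]
\item The group $W_d\ne1$ is an irreducible complex reflection group. The Sylow $\ell$-subgroup $D$ of $\bT_d^F$ is homocyclic of exponent $\Phi_d(r)_\ell$, and $W_d$ acts on $D/\Phi(D)$ by a reduction of its reflection representation. If $\ell\nmid|W_d|$, then $\ell$ is good for $\bG$, $\ell\nmid|\zent G|$, and $D$ is a Sylow subgroup of $G$ with automizer $W_d$. In that case $\Phi_d$ is the only cyclotomic factor of the order polynomial of $G$ whose value at $r$ is divisible by $\ell$.

\item If $G=\SL_n^\epsilon(r)$, let $e=e_\ell$ be the order of $\epsilon r$ modulo $\ell$. Then $|L_d|$ divides $(r^e-\epsilon^e)^w|\GL_b^\epsilon(r)|$, where $n=ew+b$ and $0\le b<e$.

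In the other classical types, of rank $n$, let $e=e_\ell$ be the order of $r^2$ modulo $\ell$, and let $r^e\equiv\eta\pmod\ell$ with $\eta=\pm1$. Then $|L_d|=(r^e-\eta)^w|H_b|$, where $n=ew+b$ and $H_b$ is a symplectic or special orthogonal factor of rank $b$. We have $b<e$, except that $b=e$ in type $D_n^\epsilon$ when $e\mid n$ and $\epsilon\ne\eta^{n/e}$. In all classical types, $W_d$ is $G(m,1,w)$ or $G(m,2,w)$ with $m\mid2e$, and so maps onto $\sym_w$.

In the exceptional types, every factor $\Phi_i$ of the order polynomial of $L_d$ has $i\le d$, with two provisos. In type ${}^2E_6$ one must replace $r$ by $-r$ throughout, and in type ${}^3D_4$ we have $|L_1|=\Phi_1^2\Phi_3$ and $|L_2|=\Phi_2^2\Phi_6$.

\item A semisimple element of $G$ which centralizes a Sylow $\ell$-subgroup is conjugate into $L_d$ \cite[Theorem 5.9]{M07}.

\item The $d$-Harish-Chandra series containing $1_G$ consists of unipotent characters $\rho_\phi$ indexed by $\phi\in\Irr(W_d)$. They lie in the principal $\ell$-block, both for $S$ and for $\wt S$ \cite[Theorem A]{En}. Moreover, $\ell\mid\rho_\phi(1)$ if and only if $\ell\mid\phi(1)$ \cite[Corollary 6.6]{M07}.
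\end{enumerate}

Let $p$ and $q$ be odd divisors of $|S|$, different from $r_0$. We call $S$ \emph{toral} if $d_p=d_q=d$ and $W_d$ is a $\pi'$-group. A Suzuki or Ree group is called toral if a maximal torus contains a Hall $\pi$-subgroup.

In the next two lemmas, $S$ is any simple group of Lie type and $p\ne r_0$ divides $|S|$.

\begin{lem}\label{semisimple}
Suppose that $p$ is odd and $p\nmid|\zent G|$. Let $x\in S$ have order $p$ and be central in a Sylow $p$-subgroup. Then there is $\chi_x\in\irrp p{B_p(S)}$ of degree $|x^S|_{r_0'}$, lying in the Lusztig series of an element of order $p$. It is $p$-stable, unless $S=\POmega_8^+(r)$ and $p=3$. In that case it is $p$-stable for some choice of $x$.
\end{lem}

\begin{proof}
There is $s\in G^*$ of order $p$ with $|s^{G^*}|=|x^S|$. In types $B_n$ and $C_n$, take $s$ with the same eigenvalues different from $1$ as $x$. In the other types, use $[G^*,G^*]\cong S$.

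Take a regular embedding $G\le\wt G$ and a $p$-element $\tilde s\in\wt G^*$ over $s$. Up to sign, the semisimple character of $\wt G$ labeled by $\tilde s$ is an average of Deligne--Lusztig characters $R_\bT(\theta)$ with $\theta$ of $p$-power order. The scalar product of such an $R_\bT(\theta)$ with the characteristic function of the $p$-regular elements is $1/|\bT^F|_p>0$. So the semisimple character lies in $B_p(\wt G)$, as was first shown by Hiss \cite{H90}. The group of $F$-stable components of the centralizer of $s$ is a $p$-group of order dividing $|\zent G|$, hence is trivial. Thus the restriction $\chi_x$ to $G$ is irreducible and has the stated degree. It lies in $B_p(G)$, so it is trivial on the $p'$-group $\zent G$.

Diagonal automorphisms fix $\chi_x$. Field and graph automorphisms act on such characters as their duals act on the geometric classes of the labels. A field automorphism sends the class of $s$ to that of a power of $s$. Since $|\Aut(\langle s\rangle)|=p-1$, a field automorphism of $p$-power order fixes this class. This proves $p$-stability, unless $p=3$ and there is a triality automorphism $\gamma$. In that case choose $s\in G^*$ central in a Sylow $3$-subgroup of $G^*\langle\gamma\rangle$.
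\end{proof}

\begin{lem}\label{unipotent}
There is a non-trivial $p$-stable unipotent character $\alpha\in\irrp p{B_p(S)}$ whose unipotent extension to $\wt S$ lies in $B_p(\wt S)$, and such that $r_0\mid\alpha(1)$ unless $S=\Sp_{2n}(2)$.
\end{lem}

\begin{proof}
The Steinberg character works if $p=2$, by Lemma \ref{blocks}(a). It also works if $S$ is a Suzuki or Ree group, by \cite{H10}, and if $L_{d_p}$ is a torus, by (L4). Otherwise $S$ is not of type $G_2$, $F_4$ or $D_4$, and we take $\alpha=\rho_\phi\ne1_S$ with $\phi$ linear. For these groups, other than $\Sp_{2n}(2)$, all non-trivial unipotent characters have degree divisible by $r_0$ \cite[Theorem 6.8]{M07}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple} for groups of Lie type]
(I) Suppose that $r_0\in\pi$, say $q=r_0$. Then $S\notin\cN$, and Lemma \ref{unipotent} applies unless $S=\Sp_{2n}(2)$ with $n\ge3$. In that case $\Out(S)=1$. Regular elements of the cyclic tori of orders $2^n\pm1$ give irreducible characters of the two odd degrees $|S|_{2'}/(2^n\pm1)$. Both lie in $B_2(S)$, and $p$ divides at least one of the degrees. From now on $r_0\notin\pi$.

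\smallskip
(II) Suppose that $q=2$. By \cite[Theorem 7]{KoM}, no element of order $p$ centralizes a Sylow $2$-subgroup of $S$, unless $S$ is $\PSL_n^\epsilon(r)$ with $n\ge3$ or $E_6^\epsilon(r)$, and $p\mid r-\epsilon$. Outside these cases $S\notin\cN$, we have $p\nmid|\zent G|$, and Lemma \ref{semisimple} gives a character of even degree.

In the excluded cases, $S$ involves $\PSL_2(r)$ and hence a dihedral group of order $2p$, so $S\notin\cN$. All unipotent characters are $\Aut(S)$-invariant. For $E_6^\epsilon(r)$, take $\rho_\phi$ with $\phi\in\Irr(W(E_6))$ of degree $64$. Its degree is prime to $p$ and divisible by $r^2+1$ (see \cite[Section 13.9]{Ca}). For $\PSL_n^\epsilon(r)$, take $\phi\in\Irr(\sym_n)$ as in Lemma \ref{sym}. The degree polynomial of $\rho_\phi$ has integer coefficients, so $\rho_\phi(1)\equiv\pm\phi(1)\pmod{r-\epsilon}$. Thus exactly one of $2$ and $p$ divides $\rho_\phi(1)$. The character $\rho_\phi$ lies in $B_p(S)$. Being real, it also lies in $B_2(S)$ if its degree is odd.

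From now on $p$ and $q$ are odd. We leave the Suzuki and Ree groups until (VI).

\smallskip
(III) Suppose that $d_p\neq d_q$. We try to order the primes so that $p\nmid|\zent G|$ and some $x\in G$ of order $p$, central in a Sylow $p$-subgroup, is not conjugate into $L_{d_q}$. Then $q$ divides the class size of $x$ by (L3), so $S\notin\cN$ and Lemma \ref{semisimple} applies.

By (L2), we can even arrange that $p\nmid|L_{d_q}|$, so that every $x$ will do, with two exceptions. Indeed, in the classical types it suffices that $e_p>e_q$, or that $e_p=e_q$ and $b<e$ for the prime $q$. In the exceptional types it suffices that $d_p>d_q$, subject to the provisos in (L2). The two exceptions are as follows.

The first is $S={}^3D_4(r)$ with $d_p=3d_q\in\{3,6\}$. A Sylow $p$-subgroup $P$ is abelian of rank $2$ with automizer $\SL_2(3)$. The orbits of the automizer on the $p+1$ subgroups of order $p$ of $P$ have length dividing $12$. Since $p\equiv1\pmod 3$, there are at least two orbits, and so at least two $G$-classes of such subgroups. As $L_{d_q}$ has cyclic Sylow $p$-subgroups, the required $x$ exists.

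The second is $S=\POmega_{2n}^-(r)$ with $e_p=e_q=e$ odd, $2e\mid n$, and $b=e$ for both primes. Elements of order $p$ in $L_{d_q}$ come from the factor $H_e$, so their commutator space on the natural module has dimension at most $2e$. The natural subgroup $\GL_w^\eta(r^e)$ for the prime $p$ contains a Sylow $p$-subgroup, and its central elements of order $p$ have commutator space of dimension $2ew$. So the required $x$ exists if $w>1$.

If $w=1$, then $n=2e$ and $e\ge3$. A torus of order $(r^e-1)(r^e+1)$ contains a cyclic Hall $\pi$-subgroup. Consider the unipotent characters with symbols
$$\binom{0\quad e-2\quad e+2}{2}\qquad\text{and}\qquad\binom{0\quad 2\quad e+2}{e-2}.$$
The first symbol has an $e$-hook and no $e$-cohook, while the second has an $e$-cohook and no $e$-hook. All entries are less than $2e$, and $\Phi_e$ and $\Phi_{2e}$ each occur once in the order polynomial. By the hook formula, the first degree polynomial is divisible by $\Phi_{2e}$ and not by $\Phi_e$, and the second by $\Phi_e$ and not by $\Phi_{2e}$. Since $p,q>2e$, this gives (b) for either ordering of the primes.

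\smallskip
(IV) Suppose that $d_p=d_q=d$ and that $W_d$ is not a $\pi'$-group. Let $q<p$. The list of the groups $W_d$ shows that $q$ divides $|W_d|$. (In the classical types, $\ell\in\pi$ divides $|W_d|$ exactly when $\ell\le w$. In the exceptional types, either $d\le2$ and $W_d$ is a Weyl group, or $S=E_8(r)$, $d=4$, $q=5$ and $W_d=G_{31}$.) By (L1), some $q$-element of $\norm G{\bT_d}$ acts non-trivially on the Sylow $p$-subgroup of $\bT_d^F$. Hence $S\notin\cN$.

Assume that $p$ divides $|W_d|$. In the classical types $w\ge5$, so the type is not $D_4$. We take $\rho_\phi$, with $\phi$ inflated from a character of $\sym_w$ as in Lemma \ref{sym}. In the exceptional types, $W_d$ is $W(E_6)$, $W(E_7)$ or $W(E_8)$. If $q=3$, take $\phi$ of degree $81$, $27$ or $972$, respectively. If $q=5$, only the last two groups occur, and we take $\phi$ of degree $15$ or $50$. In each case $\rho_\phi$ is as required, by (L4).

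Assume that $p\nmid|W_d|$. Then $\rho_\phi$ works for any $\phi$ of degree divisible by $q$. By the It\^o--Michler theorem, such a $\phi$ exists unless $W_d$ has a normal Sylow $q$-subgroup. By the same list, this leaves $q=3$ and $W_d\in\{\sym_3,D_{12}\}$. So $S$ is $\PSL_3^\epsilon(r)$, $G_2(r)$ or ${}^3D_4(r)$, with $3p\mid r-\epsilon$ and $\epsilon=\pm1$. The centralizer of an element $x\in\bT_d^F$ of order $p$ is a proper Levi subgroup containing $\bT_d$. Its index is divisible by $r^2+\epsilon r+1$, and hence by $3$. So $\chi_x$ is as required.

\smallskip
(V) Suppose that $S$ is toral. By (L1), $\bT_d^F$ contains an abelian Hall $\pi$-subgroup $P\times Q$ of $G$, and $\zent G$ is a $\pi'$-group. Let $Q_1$ be generated by the groups $\bO_q(\cent Gx)$, for $x\in P$ of order $p$. Then $Q_1$ is a $W_d$-invariant subgroup of $Q$.

Fix such an $x$. Since $p$ is good and prime to $|\zent G|$, the group $\cent\bG x$ is a Levi subgroup and $x$ lies in its connected center. By (L1), this center contains a non-trivial $d$-torus. So $Q_1$ contains an element of order $\Phi_d(r)_q$, and $Q_1\not\le\Phi(Q)$. As $q\nmid|W_d|$, the action of $W_d$ on $Q/\Phi(Q)$ is irreducible. Hence $Q_1=Q$.

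Every character degree of $G$ is the value at $r$ of a product of factors of the order polynomial, divided by an integer whose prime divisors are bad or divide $|\zent G|$. Thus it is divisible by $p$, or by $q$, exactly when $\Phi_d$ occurs in the product. Finally, if $q=3$, then $d\le2$ and $W_d$ is an irreducible Weyl group of order prime to $3$, so $|W_d|\le8$. This proves (a).

\smallskip
(VI) Let $S$ be a Suzuki or Ree group and let $q<p$. Then $p\ge5$, and a Sylow $p$-subgroup $P$ lies in a maximal torus $T$. Let $x\in P$ have order $p$. By the list of semisimple centralizers \cite{DL}, $x$ centralizes a Sylow $q$-subgroup only if $T$ contains one. If $T$ does not, then $S\notin\cN$ and $\chi_x$ is as required.

If $T$ contains a Sylow $q$-subgroup $Q$, then $S$ is toral and $q\geq5$. Either $Q$ is cyclic and $\cent Sx=T$, or $S={}^2F_4(r)$ and $T\cong C_m\times C_m$. In the latter case the center of $\cent Sx$ has an element of order $m$, and $\norm ST/T$ is a non-abelian $\{2,3\}$-group acting irreducibly on $Q/\Phi(Q)$. Now (a) follows as in (V), using cyclotomic polynomials over $\mathbb Q(\sqrt{r_0})$.
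\end{proof}

\subsection{Three Further Results on Simple Groups}

The first result controls subgroups of $\pi'$-index.

\begin{prop}\label{subgroups}
Let $S$ be as in Theorem \ref{simple}(a). Let $U$ be a finite group which satisfies $(*)$ and whose $\pi$-subgroups are nilpotent. Suppose that $U_2\le U_1$ are normal subgroups of $U$, and that $U_0=U_1/U_2$ is isomorphic to a subgroup of $\pi'$-index in $S$. Then $U_0\in\cN$.
\end{prop}

\begin{proof}
Say that a group has property (Z) if each of its elements of order $p$ centralizes a Sylow $q$-subgroup. Groups in $\cN$ have (Z). Note that $p$ and $q$ are odd, and that all $\pi$-subgroups of sections of $S$ are abelian.

\smallskip
\textit{Step 1. Every composition factor $T$ of $U_0$ has {\rm (Z)}.}

We may assume that $T\notin\cN$. Regard $T$ as a direct factor of a chief factor of $U$, and let $A\le\Aut(T)$ be induced by its normalizer in $U$. The $\pi$-subgroups of $A$ are nilpotent. By $(*)$ and Lemma \ref{wreath}, every $\alpha\in\irrp pT$ fixed by a Sylow $p$-subgroup of $A$ has $q'$-degree. In particular, this holds for every $p$-stable $\alpha\in\irrp pT$.

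Let $T$ be alternating or sporadic. By Lemma \ref{blocks}(f), all characters in $B_p(T)$ have $q'$-degree. For odd primes and $T\notin\cN$, this forces $(T,p,q)=(J_4,7,11)$ or $(M_{11},5,3)$, by \cite[Theorems 2.1 and 2.2]{MS}. The first is impossible because $J_4$ has non-abelian Sylow $11$-subgroups. In $M_{11}$, a Sylow $3$-subgroup has automizer of order $16$. By the Frattini argument and Burnside's fusion theorem, this automizer would be a section of the automizer of a Sylow $3$-subgroup of $S$, which has order at most $8$.

So $T$ is of Lie type, and we use the notation of Section \ref{lie} for $T$. The Steinberg character shows that $q\ne r_0$.

Suppose that $p=r_0$. Then $T=\PSL_2(r)$, as its Sylow $p$-subgroups are abelian. The $\pi$-subgroups of a Borel subgroup are nilpotent, so $q\mid r+1$. A Sylow $p$-subgroup of $A/T$ is generated by a field automorphism $u\mapsto u^{r_1}$, where $r$ is an odd power of $r_1$. By the Frattini argument, this generator is the image of a $p$-element which normalizes, and hence centralizes, a Sylow $q$-subgroup of $T$. Thus $r_1\equiv\pm1\pmod q$, and $r_1>3$. Induce to $T$ a linear character of order $(r_1-1)/2$ of a Borel subgroup. The result is irreducible of degree $r+1$, or has two constituents of degree $(r+1)/2$. Its constituents are fixed by our field automorphism, which has odd order. This is a contradiction.

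Suppose that $p\mid|\zent G|$. Since the Sylow $p$-subgroups of $T$ are abelian, $T=\PSL_3^\epsilon(r)$ and $p=3$ divides $r-\epsilon$. If $q$ divides $r-\epsilon$ or $r^2+\epsilon r+1$, the normalizer of a torus contains a non-nilpotent $\pi$-subgroup. So $q\mid r+\epsilon$, and the unipotent character of degree $r(r+\epsilon)$ gives a contradiction.

Therefore Lemma \ref{semisimple} gives a $p$-stable $\chi_x$ for every $x\in T$ of order $p$, and $q\nmid|x^T|$.

\smallskip
\textit{Step 2. If all $\pi$-subgroups of a group $X$ are abelian and all its composition factors have {\rm (Z)}, then $X$ has {\rm (Z)}.}

Let $x\in X$ have order $p$, and let $N$ be a minimal normal subgroup. By induction, there is $Q_1\in\Syl_q(X)$ with $[x,Q_1]\le N$. Put $X_1=NQ_1\langle x\rangle$, so that $X_1/N$ is an abelian $\pi$-group. If $N\in\cN$, then $X_1\in\cN$ by Lemma \ref{hall}, and we are done.

Otherwise $N$ is a product of simple groups $T_1,\dots,T_k$ of order divisible by $pq$. For $\ell\in\pi$, each $\ell$-element of $X$ centralizes a Sylow $\ell$-subgroup of $N$. So it normalizes each $T_i$, and it induces an inner automorphism there by Lemma \ref{blocks}(e). Hence $X_1=T_1\times\dots\times T_k\times\cent{X_1}N$, with the last factor abelian. This group has (Z).

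\smallskip
\textit{Final Step.} View $U_0$ as a subgroup of $S$, containing $P$. For $x\in P$ of order $p$, Steps 1 and 2 show that $U_0$ contains a Sylow $q$-subgroup of $\cent Sx$, and hence contains $\bO_q(\cent Sx)$. So $P\times Q\le U_0$, by Theorem \ref{simple}(a).
\end{proof}

Characters as in the next result, without the congruence, were found by Navarro and Tiep \cite{NT}. Related statements for principal blocks appear in \cite{GRSS}.

\begin{prop}\label{extension}
Let $S$ be a non-abelian simple group, $A=\Aut(S)$ and $P_0\in\Syl_p(S)$. Then there is a non-trivial $p$-stable $\alpha\in\irrp pS$ which extends to $A_\alpha$. If $p$ divides $|S|$, then $\alpha$ and its extension $\hat\alpha$ can be chosen so that $\hat\alpha(x)\equiv\hat\alpha(1)$ for all $p$-regular $x\in\cent{A_\alpha}{P_0}$.
\end{prop}

\begin{proof}
Let $p=2$. Since $|S|$ is even, the number of non-trivial irreducible characters of odd degree is odd. So one of them, $\alpha$, is fixed by complex conjugation and by a Sylow $2$-subgroup of $A$. It is afforded by a real representation. Since $\alpha(1)$ is odd, each element of $A_\alpha$ has a unique real intertwining matrix of determinant $1$, and these matrices afford a real extension $\hat\alpha$. Now apply Lemma \ref{blocks}(a) to $S\langle x\rangle$.

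Let $p$ be odd. If $S$ is not of Lie type, then $|A:S|\le2$. Take any non-trivial $\alpha\in\irrp pS$. If $p\mid|S|$, choose it in $B_p(S)$, and choose $\hat\alpha$ in $B_p(A_\alpha)$. If $S$ is of Lie type and $p\nmid|S|$, take the Steinberg character.

Suppose that $p=r_0$. Then the congruence is vacuous. Write $\norm A{P_0}=P_0\rtimes J$ and $B=\norm S{P_0}$. Let $\xi\ne1$ be a linear character of $P_0$ fixed by a Sylow $p$-subgroup of $J$. Extend $\xi$ to $P_0J_\xi$, trivially on $J_\xi$, and induce to $BJ_\xi$. The restriction of the result to $B$ is a character $\psi\in\irrp pB$ with stabilizer $BJ_\xi$ in $\norm A{P_0}$. Thus $\psi$ and $1_B$ have $\norm A{P_0}$-orbits of $p'$-length and extend to their stabilizers. Their preimages under the McKay bijection are therefore $p$-stable and extend to their stabilizers in $A$ (see \cite[Chapter 10]{N18}). At least one of them is non-trivial.

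Finally, suppose that $p\ne r_0$ divides $|S|$. Take $\alpha$ from Lemma \ref{unipotent}, and let $\beta\in\Irr(A_\alpha)$ extend its unipotent extension to $\wt S$. Put $D=S\cent A{P_0}\trianglelefteq A$. By Lemma \ref{blocks}(d) and (e), $D/S$ is a $p'$-group and $\alpha$ has a unique extension $\alpha_D$ in $B_p(D)$. Hence $\beta_D=\mu\alpha_D$ for an $A_\alpha$-invariant linear character $\mu$ of $D/S$. The restrictions of $\beta$ and $\alpha_D$ to $D\cap\wt S$ both lie in the principal block, so they agree by Lemma \ref{blocks}(d). Thus $\mu$ may be viewed as an invariant character of the normal subgroup $\bar D=D\wt S/\wt S$ of $E=A_\alpha/\wt S$.

Either $E$ is abelian, or it lies in the direct product of $\sym_3$ and a cyclic group, with $E'=[E',E]$ of order $3$. In both cases $\mu$ is trivial on $\bar D\cap E'$, and so extends to a linear character $\hat\mu$ of $E$. Then $\hat\alpha=\beta\hat\mu^{-1}$ extends $\alpha_D$, and Lemma \ref{blocks}(a) for $D$ gives the congruence.
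\end{proof}

\begin{prop}\label{field}
Let $S\in\cN$ be a non-abelian simple group. Suppose that a $q$-element $y\in\Aut(S)$ normalizes but does not centralize $P_0\in\Syl_p(S)$. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item $S$ is of Lie type in characteristic $p$, and $q\nmid|S|$.
\item There is a $p$-stable $\alpha\in\irrp p{B_p(S)}$ such that $y$ fixes no $\Aut(S)$-conjugate of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{simple}, $q$ is odd. Also $y\notin S$, since $\pi$-subgroups of $S$ are nilpotent. So $S$ is of Lie type. If $p=r_0$, then (a) holds because $S\in\cN$. Assume that $p\ne r_0$.

Let $W$ be the Weyl group of $\bG$. The order formulas show that every prime divisor of $|W|$ divides $|\bG^{F'}|$, for every Steinberg map $F'$ of $\bG$. Primes dividing $|\zent G|$, or the order of a symmetry of the Dynkin diagram, divide $|W|$. So $q$ is not one of these primes if $q\nmid|S|$. The same is true if $q\mid|S|$, by Theorem \ref{simple} and (L1). After conjugating in $\Aut(S)$, we may therefore assume that $S\langle y\rangle=S\langle\varphi\rangle$, where $\varphi$ is induced by a Steinberg map $F_1$ with $F_1^{q^a}=F$. Write $G_1=\bG^{F_1}$ and $r=r_1^{q^a}$.

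We claim that $p\nmid|G_1|$. The number $|G|_{r_0'}$ is a product of factors $r^j-\eta$, where $\eta=\pm1$ and the prime divisors of $j$ divide $|W|$. (In type ${}^3D_4$, one factor is $(r^{12}-1)/(r^4-1)$, which we count with $j=12$.) The same formula with $r_1$ gives $|G_1|_{r_0'}$. Suppose that $p$ divides one of these factors $r_1^j-\eta$.

Assume first that $q\mid j$. Then $q$ divides $|W|$, and hence $|S|$. This excludes Theorem \ref{simple}(b), where $q$ exceeds the rank, and the toral Suzuki and Ree groups, where $q\ge5$. So $d_p=d_q$ and (L1) applies to $q$. As $p$ divides $r^j-\eta$, so does $q$. Then $q$ divides both $r^{j/q}-\eta$ and $(r^j-\eta)/(r^{j/q}-\eta)$, contrary to (L1).

So $q\nmid j$, and the order of $r_1$ modulo $p$ is prime to $q$. It follows that $r^i\pm1$ and $r_1^i\pm1$ have the same $p$-part for all $i$, and hence $p\nmid|G:G_1|$. Thus an $S$-conjugate of $\varphi$ centralizes $P_0$, and $P_0$ has the same automizer in $S\langle y\rangle$ as in $S$. This automizer is a $q'$-group, so $y$ centralizes $P_0$. This contradiction proves the claim.

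In particular $p\nmid|W|$, and Lemma \ref{semisimple} gives a $p$-stable $\alpha=\chi_x\in\irrp p{B_p(S)}$. Each $\Aut(S)$-conjugate of $\alpha$ lies in the Lusztig series of an element $s$ of order $p$. If such a conjugate were fixed by $y$, and so by $\varphi$, the geometric class of $s$ would be stable under the dual of $F_1$. By the Lang--Steinberg theorem, it would meet $G_1^*$. This is impossible, because $|G_1^*|=|G_1|$.
\end{proof}

\section{An Orbit Theorem}

We first attach characters to sets of simple factors.

\begin{lem}\label{subsets}
Let $N$ be a non-abelian minimal normal subgroup of $G$, and let $P\in\Syl_p(G)$. Let $\Omega$ be the set of simple factors of $N$, and let $K$ be the kernel of the action of $G$ on $\Omega$. For each $P$-invariant $\Delta\subseteq\Omega$, there is a $P$-invariant $\theta\in\irrp pN$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $G_\theta$ stabilizes $\Delta$, and $G_\theta=G$ if $\Delta$ is empty.
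\item $\theta$ has an extension $\hat\theta$ to $G_\theta$ such that, if $p$ divides $|N|$, then $\hat\theta\beta$ lies in $B_p(G_\theta)$ for all $\beta\in\irrp p{G_\theta/K_\theta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\in\Omega$ and $A=\Aut(S)$, and take $\alpha$ and $\hat\alpha$ from Proposition \ref{extension}. Their properties are preserved by $A$-conjugation and do not depend on the choice of $P_0$. So we may assume that $\alpha$ and the identification of $N$ with $S^\Omega$ are as in Lemma \ref{wreath}. Let $\theta$ have component $\alpha$ on $\Delta$ and $1_S$ elsewhere. Then $\theta$ is $P$-invariant and (a) holds.

The action on the factors in $\Delta$ gives a homomorphism $G_\theta\to A_\alpha\wr\operatorname{Sym}(\Delta)$. Let $\hat\theta$ be the pullback of the standard extension of $\hat\alpha\times\dots\times\hat\alpha$ to this wreath product. Suppose that $p$ divides $|N|$, and let $x\in\cent{G_\theta}P$ be $p$-regular. Then $x$ centralizes a non-trivial Sylow $p$-subgroup of each simple factor. Hence $x\in K$, and $\hat\theta(x)\equiv\hat\theta(1)$ by the choice of $\hat\alpha$. As $\beta(x)=\beta(1)$, Lemma \ref{blocks}(a) applies.
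\end{proof}

We regard the subsets of $\Omega$ as the vectors of the permutation module over $\FF_2$. A $q$-element which commutes with a transitive permutation $p$-group is trivial, since all its cycles have the same length. We therefore have the following.
\begin{equation}\tag{$\dagger$}
\parbox{0.85\textwidth}{If $P\times Q$ acts on a finite set $\Omega$, then an element of $Q$ which stabilizes every $P$-invariant subset acts trivially on $\Omega$.}
\end{equation}

Given a group $H$ and $P\in\Syl_p(H)$, we call $U\le H$ \emph{admissible} if $P\le U$, $q\nmid|H:U|$, and $U$ satisfies $(*)$. In quotients of $H$, the term refers to the image of $P$.

\begin{thm}\label{orbit}
Let $H$ be a finite group which satisfies $(*)$ and has a nilpotent Hall $\pi$-subgroup $P\times Q$. Let $V$ be a finite $H$-module of prime characteristic different from $q$. Let $V_0\subseteq\cent VP$ be an $\norm HP$-submodule on which $Q$ acts faithfully. If every vector of $V_0$ is fixed by an admissible subgroup of $H$, then $Q=1$.
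\end{thm}

\begin{proof}
Let $H$ be a counterexample of least order. Choose $M\trianglelefteq H$ minimal subject to $q\mid|M|$, and let $S=M/K$ be a chief factor of $H$. Then $K$ is a $q'$-group.

\smallskip
\textit{Step 1. We have $H=MP$, and $S$ is simple. If $pq$ divides $|S|$, then $S$ is as in Theorem \ref{simple}(a).}

Let $U$ be admissible. A character in $\irrp p{(U\cap M)P}$ restricts irreducibly to $U\cap M$. By Lemma \ref{blocks}(c), this restriction lies under a member of $\irrp pU$, so it has $q'$-degree. Thus $(U\cap M)P$ is admissible in $MP$. This includes the case $U=H$, so $MP$ satisfies all the hypotheses. Hence $H=MP$.

Since $P$ centralizes a Sylow $q$-subgroup of $S$, it follows that $S$ has order $q$ or is non-abelian simple. Now $S\in\cN$, and Theorem \ref{simple}(b) is excluded by $(*)$ and Lemma \ref{wreath}.

\smallskip
\textit{Step 2. If $L\le K$ is normal in $H$, then every admissible subgroup $U$ of $H/L$ lies in $\cN$. In particular, $U$ contains a Sylow $q$-subgroup of $H/L$ which centralizes $PL/L$.}

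All $\pi$-subgroups of $U$ are nilpotent. By Lemma \ref{hall}, it suffices to show that the composition factors of $U$ lie in $\cN$. Intersecting with $K/L$ and $M/L$, we get a normal series of $U$ whose factors are a $q'$-group, a subgroup $U_0$ of $\pi'$-index in $S$, and a $p$-group. If $pq\nmid|S|$, there is nothing more to prove. Otherwise $U_0\in\cN$, by Proposition \ref{subgroups}.

\smallskip
Let $Y=\bO^{q'}(\norm HP)$. Since $Q\le\cent HP\trianglelefteq\norm HP$, we have $Y\le\cent HP$. The image of $Y$ in a quotient $H/L$ is $\bO^{q'}(\norm{H/L}{PL/L})$.

\smallskip
\textit{Step 3. If $L\le K$ is normal in $H$, then $YL/L$ is solvable, and no prime divisor of its order is congruent to $1$ modulo $q$.}

We use induction on $|K:L|$. Only $(*)$ and Steps 1 and 2 are used, so we may factor out $L$ and assume that $L=1$.

Suppose that $K=1$, so that $Y\le S$. We claim that $Y$ is a $q$-group. This is clear if $|S|=q$. If $pq\mid|S|$, then $Y\le\cent S{P\cap S}$, which has a normal Sylow $q$-subgroup by Step 1. Otherwise $S$ is a $p'$-group. Its $P$-invariant irreducible characters extend to $H$, and so have $q'$-degree. The degree of the Glauberman correspondent of a character divides the degree of that character, by Geck's theorem \cite{Ge}. So all irreducible characters of $\cent SP$ have $q'$-degree, and $\cent SP$ has a normal Sylow $q$-subgroup by the It\^o--Michler theorem. The claim follows.

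Now let $N\le K$ be a minimal normal subgroup of $H$. By induction, the assertion holds for $YN/N$. We are done if $N$ is an $s$-group for a prime $s\not\equiv1\pmod q$. In the other cases we show that $Q$ centralizes $\cent NP$. This suffices. Indeed, $Y$ is generated by the $\norm HP$-conjugates of $Q$, so it gives $Y\cap N\le\zent Y$, and $Y$ is solvable. For a prime $s\equiv1\pmod q$, a Sylow $s$-subgroup of $Y$ is then central, hence a direct factor, and it is trivial because $Y=\bO^{q'}(Y)$.

Suppose that $N$ is an $s$-group with $s\equiv1\pmod q$. If $s=p$, then $Q$ centralizes $N$. Otherwise, the $P$-invariant characters in $\Irr(N)$ form an $\FF_sQ$-module isomorphic to $\Irr(\cent NP)$. If $Q$ acts non-trivially on it, some $y\in Q$ induces an automorphism of order $q$, which is diagonalizable over $\FF_s$. So there are a $P$-invariant $\lambda\in\Irr(N)$ and an integer $k$ with $\lambda^y=\lambda^k\ne\lambda$. Then $y$ normalizes $H_\lambda$ but does not lie in it, so $q$ divides $|H:H_\lambda|$. By Lemma \ref{blocks}(c), this contradicts $(*)$.

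Suppose that $N$ is non-abelian, with set of simple factors $\Omega$. Let $\Delta\subseteq\Omega$ be $P$-invariant, and take $\theta$ and $\hat\theta$ from Lemma \ref{subsets}. For $\beta\in\irrp p{H_\theta/N}$, we have $(\hat\theta\beta)^H\in\irrp pH$. So $(*)$ shows that $H_\theta/N$ is admissible in $H/N$. By Step 2, $\Delta$ is stabilized by a Sylow $q$-subgroup of $YN/N$. Apply Lemma \ref{solvable} to $YN/N$ and the module of $P$-invariant subsets, noting that $q$ is odd because $q\nmid|N|$. Together with $(\dagger)$, it shows that $Q$ acts trivially on $\Omega$. By $(*)$ and Lemma \ref{blocks}(c), the hypotheses of Lemma \ref{coprime} now hold. Hence $Q$ centralizes $\cent NP$.

\smallskip
\textit{Final Step.} By Step 2, every vector of $V_0$ is fixed by a Sylow $q$-subgroup of $Y$. By Step 3 and Lemma \ref{solvable}, $Y$ acts trivially on $V_0$. Since $Q\le Y$ acts faithfully, $Q=1$.
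\end{proof}

\section{Theorem F}

\begin{thm}\label{main}
Let $G$ be a finite group. If all characters in $\irrp p{B_p(G)}\cup\irrp q{B_q(G)}$ have degree prime to $pq$, then $G\in\cN$.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order, and let $N$ be a minimal normal subgroup. The hypothesis passes to quotients, so $G/N\in\cN$.

\smallskip
\textit{Step 1. We have $N\in\cN$. Possibly after interchanging $p$ and $q$, there are $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$ such that $PQ$ is a subgroup, $[P,Q]\le N$, and $Q$ normalizes but does not centralize $P_0=P\cap N$.}

If $N\notin\cN$, then Theorem \ref{simple} and Lemma \ref{wreath} produce a character of $G$ contradicting the hypothesis. So $N\in\cN$. By Lemma \ref{hall}, $G$ has a Hall $\pi$-subgroup $PQ$. Its image in $G/N$ is nilpotent, and $PQ\cap N=P_0\times Q_0$, where $Q_0=Q\cap N$. If $[P_0,Q]=1$, then $PQ/Q_0$ is nilpotent by coprime action. Likewise, $PQ/P_0$ is nilpotent if $[Q_0,P]=1$. Since $PQ$ is not nilpotent, one of these two commutator subgroups is non-trivial.

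\smallskip
\textit{Step 2. The group $N$ is not abelian.}

Otherwise $N=P_0$, and $Q$ normalizes $P$. Let $C=\cent GN$, $H=G/C$ and $V=\Irr(N)$. Let $V_0$ be the set of characters in $V$ which extend to $P$. It is an $\norm GP$-submodule of $\cent VP$. We check the hypotheses of Theorem \ref{orbit}.

By coprime action, $[P,Q]=[N,Q]$ and $P=[N,Q]\rtimes\cent PQ$. The characters in $[\cent VP,Q]$ are $P$-invariant and trivial on $\cent NQ$, so they lie in $V_0$. An element of $Q$ acting trivially on $V_0$ therefore acts trivially on $\cent VP$. By Thompson's $P\times Q$ lemma, it acts trivially on $V$. Thus $QC/C$ acts faithfully on $V_0$.

Let $\lambda\in V_0$. Since $\lambda$ extends to $P$, it extends to a linear character $\hat\lambda$ of $G_\lambda$ by \cite[Theorem 6.26]{Is}. We may take $\hat\lambda$ of $p$-power order. Let $\beta\in\irrp p{G_\lambda/C}$. Every $p$-regular $x\in\cent GP$ lies in $C$, so $(\hat\lambda\beta)(x)=\beta(1)$. By Lemma \ref{blocks}(a) and (b), we have $(\hat\lambda\beta)^G\in\irrp p{B_p(G)}$. Hence $q\nmid|G:G_\lambda|\beta(1)$, and $G_\lambda/C$ is admissible. The case $\lambda=1_N$ shows that $H$ satisfies $(*)$. Theorem \ref{orbit} now gives $Q\le C$, contrary to Step 1.

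\smallskip
\textit{Step 3. The group $Q$ normalizes every simple factor of $N$.}

As $p$ divides $|N|$ and $N\in\cN$, Theorem \ref{simple} shows that $q$ is odd. Use the notation of Lemma \ref{subsets}. Let $H=G/K$, let $V$ be the module of subsets of $\Omega$, and let $V_0=\cent VP$. By $(\dagger)$, the group $QK/K$ acts faithfully on $V_0$.

Let $\Delta\in V_0$, with associated character $\theta$. For $\beta\in\irrp p{G_\theta/K_\theta}$, we have $(\hat\theta\beta)^G\in\irrp p{B_p(G)}$ by Lemma \ref{blocks}(b). Hence $q\nmid|G:G_\theta|\beta(1)$. So $G_\theta K/K$ is an admissible subgroup fixing $\Delta$. The case $\Delta=\emptyset$ shows that $H$ satisfies $(*)$. By Theorem \ref{orbit}, $Q\le K$.

\smallskip
\textit{Final Step.} By Steps 1 and 3, there are a simple factor $S$ of $N$ and an element $y\in Q$ which normalizes $S$ and $P\cap S$ but does not centralize $P\cap S$. We apply Proposition \ref{field}.

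In case (a), $N$ is a $q'$-group, so $[P,Q]\le P_0$ and $Q$ normalizes $P$. Also $\cent N{P_0}\le P_0$, so all of $\irrp pN$ lies in $B_p(N)$. By Lemma \ref{blocks}(c) and the hypothesis, $q\nmid|G:G_\theta|$ for every $P$-invariant $\theta\in\irrp pN$. Lemma \ref{coprime} gives $[P,Q]=1$, a contradiction.

In case (b), Lemma \ref{wreath} gives a character in $\irrp p{B_p(G)}$ lying over some $\theta\in\Irr(N)$ all of whose components correspond to $\Aut(S)$-conjugates of $\alpha$. Its degree is prime to $q$, so $Q$ fixes a $G$-conjugate of $\theta$. Then $y$ fixes an $\Aut(S)$-conjugate of $\alpha$. This is the final contradiction.
\end{proof}

The converse is contained in the work of Malle and Navarro \cite{MN}. For characters of height zero it follows quickly from Theorem \ref{simple}. We include the argument so that the groups $\POmega_{4e}^-(r)$, where $d_p\ne d_q$, are explicitly covered.

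\begin{prop}\label{converse}
If $G$ has a nilpotent Hall $\pi$-subgroup $P\times Q$, then every $\chi\in\irrp p{B_p(G)}$ has $q'$-degree.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least order. Then $\bO_{p'}(G)=1$, and $G=\bO^{q'}(G)$ by Clifford theory. The normal subgroup $\bO^{p'}(G)\cent GP$ contains $Q$, so it equals $G$. By Lemma \ref{blocks}(d) and minimality, $G=\bO^{p'}(G)$. Hence $G$ is perfect.

The subgroup $\bO_p(G)$ is centralized by $Q$, so it is central. It lies in the kernel of $\chi$, because $\det\chi=1$ and $p\nmid\chi(1)$. By \cite[Theorem 9.10]{N98} and minimality, $\bO_p(G)=1$. So the socle of $G$ is a product of non-abelian simple groups of order divisible by $p$. Each of them is normalized by $Q$, and hence by $G$. Their outer automorphism groups are solvable, so $G$ equals its socle. By minimality, $G$ is simple.

We are done in case (a) of Theorem \ref{simple}. In case (b), write $Q=\langle y\rangle$. Lemma \ref{blocks}(a) gives $\chi(y)\neq0$, so the $q$-block of $\chi$ has defect group $Q$. As $Q$ is cyclic, $\chi$ has height zero in this block. Thus $q\nmid\chi(1)$.
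\end{proof}

Theorem \ref{main} and Proposition \ref{converse}, the latter for both orderings of the primes, prove Theorem F, and hence Corollary G.

\begin{thebibliography}{LWWZ}

\bibitem[Al]{Al} J. L. Alperin, Isomorphic blocks, \emph{J. Algebra} 43 (1976).

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993).

\bibitem[CS]{CS} M. Cabanes, B. Sp\"ath, The McKay Conjecture on character degrees, \emph{Ann. of Math.}; arXiv:2410.20392.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.

\bibitem[Da]{Da} E. C. Dade, Remarks on isomorphic blocks, \emph{J. Algebra} 45 (1977).

\bibitem[DL]{DL} D. I. Deriziotis, M. W. Liebeck, Centralizers of semisimple elements in finite twisted groups of Lie type, \emph{J. London Math. Soc.} 31 (1985).

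\bibitem[En]{En} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, \emph{J. Algebra} 230 (2000).

\bibitem[Ge]{Ge} M. Geck, Green functions and Glauberman degree-divisibility, \emph{Ann. of Math.} 192 (2020).

\bibitem[GM]{GM} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.

\bibitem[GMV]{GMV} E. Giannelli, G. Malle, C. Vallejo, Even degree characters in principal blocks, \emph{J. Pure Appl. Algebra} 223 (2019).

\bibitem[GRSS]{GRSS} E. Giannelli, N. Rizo, B. Sambale, A. A. Schaeffer Fry, Groups with few $p'$-character degrees in the principal block, arXiv:2004.10261.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Gr]{Gr} F. Gross, Automorphisms which centralize a Sylow $p$-subgroup, \emph{J. Algebra} 77 (1982).

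\bibitem[H90]{H90} G. Hiss, Regular and semisimple blocks of finite reductive groups, \emph{J. London Math. Soc.} 41 (1990).

\bibitem[H10]{H10} G. Hiss, Principal blocks and the Steinberg character, \emph{Algebra Colloq.} 17 (2010).

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[KeM]{KeM} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013).

\bibitem[KoM]{KoM} A. S. Kondrat'ev, V. D. Mazurov, 2-signalizers of finite simple groups, \emph{Algebra and Logic} 42 (2003).

\bibitem[LWWZ]{LWWZ} Y. Liu, L. Wang, W. Willems, J. Zhang, Brauer's height zero conjecture for two primes holds true, \emph{Math. Ann.} 388 (2024).

\bibitem[M07]{M07} G. Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007).

\bibitem[M08]{M08} G. Malle, Extensions of unipotent characters and the inductive McKay condition, \emph{J. Algebra} 320 (2008).

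\bibitem[MN]{MN} G. Malle, G. Navarro, Brauer's height zero conjecture for two primes, \emph{Math. Z.} 295 (2020).

\bibitem[MT]{MT} G. Malle, D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem[MW]{MW} O. Manz, T. R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem[MS]{MS} A. Moret\'o, A. A. Schaeffer Fry, A normal version of Brauer's height zero conjecture, arXiv:2406.06428.

\bibitem[Mu]{Mu} M. Murai, Block induction, normal subgroups and characters of height zero, \emph{Osaka J. Math.} 31 (1994).

\bibitem[N98]{N98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[N18]{N18} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem[NRS1]{NRS1} G. Navarro, N. Rizo, A. A. Schaeffer Fry, Principal blocks for different primes, I, arXiv:2204.03129.

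\bibitem[NRS2]{NRS2} G. Navarro, N. Rizo, A. A. Schaeffer Fry, Principal blocks for different primes, II, arXiv:2204.03130.

\bibitem[NT]{NT} G. Navarro, P. H. Tiep, Irreducible representations of odd degree, \emph{Math. Ann.} 365 (2016).

\bibitem[NW]{NW} G. Navarro, T. R. Wolf, Character degrees and local subgroups of $\pi$-separable groups, \emph{Proc. Amer. Math. Soc.} 126 (1998).

\end{thebibliography}

\end{document}
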